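\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\title{The intermediate phase of adaptive random frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The adaptive random framework is a graph with $n$ vertices and about $cn/2$ edges, sampled with a penalty $q\in[0,1)$ for each edge that is redundant for generic rigidity in $\mathbb R^d$. For $q=0$ it is a uniform stress-free graph, the rigidity analogue of a uniform forest. Physicists have predicted that such models have an intermediate phase: a whole interval of densities on which rigidity percolates with a probability that tends neither to $0$ nor to $1$. We prove this on the complete graph, for every $d\geq 2$ and every $q\in[0,1)$. We compute the two critical densities, the limiting probability of a giant rigid cluster, its size and the free energy. In the intermediate phase the number of redundant edges is asymptotically geometric when the giant cluster is present, and zero otherwise. The proofs combine estimates at the exponential scale with the ultra log-concavity theorem for matroids.
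\end{abstract}

\tableofcontents

\section{Introduction and main results}

Fix an integer $d\geq2$. We identify a graph $G$ on $[n]=\{1,\dots,n\}$ with its set of edges, place its vertices at generic points $p_1,\dots,p_n\in\mathbb R^d$, and regard its edges as bars. The \emph{rigidity matrix} has one row for each edge $uv$, equal to $p_u-p_v$ in the $d$ columns of $u$, to $p_v-p_u$ in those of $v$, and to zero elsewhere. Its rank $\rk(G)$ is the rank function of the \emph{generic rigidity matroid}. The number of \emph{redundant edges}
$$s(G)=|G|-\rk(G)$$
is the dimension of the space of self-stresses, and $G$ is \emph{stress-free} when $s(G)=0$. The \emph{closure} $\cl(G)$ consists of the pairs $e$ such that $\rk(G\cup\{e\})=\rk(G)$. A \emph{rigid cluster} of $G$ is a maximal clique of $\cl(G)$, that is, a maximal set of vertices whose mutual distances are preserved by all infinitesimal motions.

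For $q\in[0,1]$, the \emph{adaptive random framework} $\mathrm G_{q,n}(m)$ is the random graph on $[n]$ with $m$ edges and law
$$\PP\big(\mathrm G_{q,n}(m)=G\big)=\frac{q^{s(G)}}{Z_{n,m}(q)},\qquad Z_{n,m}(q)=\sum_{|G|=m}q^{s(G)},$$
where $0^0=1$. Thus $q=1$ gives the Erd\H{o}s--R\'enyi graph and $q=0$ gives a uniform stress-free graph.

For $q=1$ there is a single transition, at which stress and a giant rigid cluster appear together. It takes place when the mean degree crosses the $d$-orientability threshold $c_d$ of \cite{CSW,FR}. This was proved in the plane by Kasiviswanathan, Moore and Theran \cite{KMT}, see also \cite{BLM}, and recently in every dimension by Peled \cite{Peled}.

Penalizing stress is an idea from the physics of glasses. Experiments \cite{SBB} indicate two transitions instead of one, and Thorpe, Jacobs, Chubynsky and Phillips \cite{TJCP} attributed the \emph{intermediate phase} between them to a self-organization of the network. Barr\'e, Bishop, Lookman and Saxena \cite{BBLS} introduced the weight $q^{s(G)}$, on a randomly bonded network of atoms. They found the two transitions by an approximate calculation. In their simulations the probability of a giant rigid cluster rises continuously from $0$ to $1$ across the intermediate phase, and the probability of a giant stressed region stays slightly below it. Chubynsky, Bri\`ere and Mousseau \cite{CBM} observed the same failure of the zero-one law for uniform stress-free subgraphs of the triangular lattice, and then that a single bond can change the rigidity of a macroscopic region \cite{BCM}. Rivoire and Barr\'e \cite{RB} located the two transitions of random bond models by the non-rigorous cavity method, and hierarchical lattices were treated by renormalization in \cite{Barre}.

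As far as we know, this picture had not been proved for any random graph model. We establish it for $\mathrm G_{q,n}(m)$, in every dimension $d\geq2$ and for every
$$q\in[0,1).$$

\medskip
\noindent\textbf{Remarks.} 1) Our model is the complete graph version of that of \cite{CBM}, with the weight of \cite{BBLS}. The results do not cover lattices or prescribed degrees, see Section \ref{sec:open}.

2) For $d=1$ the model is the random-cluster model \cite{BGJ} with a fixed number of edges, and for $q=0$ the uniform forest of {\L}uczak and Pittel \cite{LP}. There a giant component exists with probability tending to $1$ throughout the supercritical regime.

\medskip
\noindent\textbf{Notation.} We write $L_1\geq L_2\geq\cdots$ for the numbers of vertices of the rigid clusters, completed by zeros. We write $\Poi(y)$ for a Poisson variable of mean $y$, and
$$P(y)=\PP(\Poi(y)\geq d).$$
The range of mean degrees is $I_q=(0,\infty)$ if $q>0$, and $I_0=(0,2d)$. In the results of this section,
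$$m=m(n)\quad\text{satisfies}\quad 2m/n\longrightarrow c\in I_q,$$
and $L_1,L_2,s$ refer to $\mathrm G_{q,n}(m)$. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$.

\subsection{The giant rigid cluster}

Let $\nu>0$ be the solution of $\EE[\Poi(\nu)\mid \Poi(\nu)\geq d+1]=2d$. The orientability threshold is $c_d=\nu/P(\nu)$. For $\lambda,z>0$ we set
\begin{equation}\label{eq:AB}
A(\lambda)=\sum_{j<d}\frac{\lambda^j}{j!},\qquad B(\lambda,z)=\sum_{j\geq d}z^{j-d}\frac{\lambda^j}{j!},\qquad W=A+B,
\end{equation}
\begin{equation}\label{eq:param}
\beta=\frac BW,\qquad t=\frac\lambda\beta,\qquad \mathsf c(\lambda,z)=t\big(1-(1-z)\beta^2\big).
\end{equation}
Let $z_q(\lambda)=\max(q,\nu/\lambda)$. We show in Lemma \ref{lem:mono} that $\lambda\mapsto \mathsf c(\lambda,z_q(\lambda))$ is an increasing homeomorphism from $[\nu,\infty)$ onto $I_q\cap[c_d,\infty)$.

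\begin{definition}\label{def:param}
For $c\in I_q$ with $c\geq c_d$, the \emph{parameters of $(q,c)$} are the solution $\lambda\geq\nu$ of $\mathsf c(\lambda,z_q(\lambda))=c$, the number $z=z_q(\lambda)$, and the corresponding values of $W,\beta,t$. For $c<c_d$ they are $\lambda=t=c$, $z=1$, $W=e^c$ and $\beta=0$. The \emph{second threshold} is $c_{d,q}=\mathsf c(\nu/q,q)$ if $q>0$, and $c_{d,0}=2d$.
\end{definition}

Note that $c_{d,q}>c_d$. On the interval $(c_d,c_{d,q})$ we have $q<z=\nu/\lambda<1$, and the parameters of $(q,c)$ are those of $(0,c)$.

\begin{theorem}\label{thm:main}
Let $X$ be a Bernoulli variable with parameter
$$\pi=\frac{1-z}{1-q}.$$
Then
$$\Big(\frac{L_1}n,\frac{L_2}n\Big)\ \xrightarrow[n\to\infty]{(\mathrm d)}\ (\beta X,0).$$
The probability $\pi$ is $0$ for $c\leq c_d$, increases continuously and strictly from $0$ to $1$ on $(c_d,c_{d,q})$, and is $1$ for $c\geq c_{d,q}$.
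\end{theorem}

For instance, in the plane $\nu\approx2.688$ and $c_2\approx3.588$. A uniform stress-free graph of mean degree $c\approx3.806$ has, with limiting probability $1/2$, a rigid cluster containing about $87\%$ of the vertices. Otherwise it has no cluster of linear size.

The two outcomes are one edge apart. This is the self-organized criticality observed in \cite{BCM}.

\begin{corollary}\label{cor:edge}
Let $c_d<c<c_{d,q}$, and add a uniform non-edge to $\mathrm G_{q,n}(m)$. The probability that $L_1\leq\beta n/2$ before this addition and $L_1>\beta n/2$ after it converges to $(1-q)\pi(1-\pi)\beta^2$.
\end{corollary}

\subsection{Self-stresses}

Put $y=z\lambda$ and
\begin{equation}\label{eq:xi}
\xi=\beta\Big(\frac y2+\frac{yP'(y)}{P(y)}-d\Big).
\end{equation}

\begin{theorem}\label{thm:stress}
\begin{enumerate}
\item[\emph{1)}] If $c\leq c_d$, then $s=0$ with high probability.
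\item[\emph{2)}] If $c_d<c<c_{d,q}$, then $(L_1/n,s)$ converges in distribution to $(\beta X,XY)$, where $Y$ is independent of $X$ and
$$\PP(Y=j)=\Big(1-\frac qz\Big)\Big(\frac qz\Big)^j,\qquad j\geq0.$$
\item[\emph{3)}] If $c>c_{d,q}$, then $s/n$ converges in probability to $\xi>0$.
\end{enumerate}
In all cases there is $\gamma>0$ such that, with high probability, the support of every non-zero self-stress has more than $\gamma n$ vertices.
\end{theorem}

In the intermediate phase, stress therefore percolates with limiting probability $\pi q/z<\pi$. This is the inequality seen numerically in \cite{BBLS}.

\subsection{Free energy and number of stress-free graphs}

Let $a_{n,m}(q)=Z_{n,m}(q)/Z_{n,m}(1)$. In particular $a_{n,m}(0)$ is the proportion of stress-free graphs among the graphs with $m$ edges.

\begin{theorem}\label{thm:free}
As $n\to\infty$,
$$\frac1n\ln a_{n,m}(q)\longrightarrow f(c):=\ln W-\lambda+t-c+\frac c2\ln\frac ct,\qquad\frac{a_{n,m+1}(q)}{a_{n,m}(q)}\longrightarrow\frac ct.$$
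\end{theorem}

For $q=0$ this counts, to exponential order, the independent sets of the rigidity matroid at every density below $2d$. The bases, which correspond to the endpoint $c=2d$, are the subject of recent work of Gruda and Peled \cite{GP}.

\medskip
\noindent\textbf{A word on the proof.} Let $\rho$ be the proportion of non-edges that belong to the closure. Then
$$\frac{a_{n,m+1}(q)}{a_{n,m}(q)}=1-(1-q)\EE[\rho].$$
For $q=0$ this identity was used in \cite{CBM} to compute the entropy numerically, and we use it in the other direction. By a theorem of Br\"and\'en and Huh \cite{BH}, $a_{n,m}(q)$ is log-concave in $m$. The limit of the ratio, and hence that of $\EE[\rho]$, can thus be read from the derivative of $f$. A first moment argument shows that $\rho$ is close to $0$ or to $\beta^2$, and $\pi$ follows. In this way estimates with an error $e^{o(n)}$ determine a probability of order one.

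The upper bounds rely on the interpolation method \cite{GT,FL,BGT}. No combinatorial description of the matroid is needed: we compare it with plain constraint counting, outside a superexponentially small set of graphs. That step builds on the idea, used by Lew, Nevo, Peled and Raz \cite{LNPR}, that random edges seldom fall in a sparse closure, while a dense closure contains a large clique.

\subsection{Organization of the paper}

Section \ref{sec:rig} compares rigidity with constraint counting, and Section \ref{sec:fun} studies the functions \eqref{eq:AB} and \eqref{eq:param}. Section \ref{sec:gc} analyzes the counting model with a free number of edges. Theorem \ref{thm:free} is proved in Section \ref{sec:free}, and the other results in Section \ref{sec:giant}. Section \ref{sec:open} lists some questions. The log-concavity theorem and a standard bound on small subgraphs are in the Appendix.

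\section{Rigid clusters and constraint counting}\label{sec:rig}

For $S\subset[n]$, let $K_S$ be the complete graph on $S$ and let $e_G(S)=|G\cap K_S|$. The \emph{excess} of $S$ and that of $G$ are
$$\ex_G(S)=e_G(S)-d|S|,\qquad\ex(G)=\max_{S\subset[n]}\ex_G(S)\geq0.$$
We call $S$ \emph{closed} if every vertex outside $S$ has at most $d-1$ neighbours in $S$, and \emph{$\delta$-optimal} if $\ex_G(S)\geq\ex(G)-\delta n$.

\subsection{Background on generic rigidity}

We use three classical facts. See \cite{Whiteley} for the first two. The third follows from the theorem of Bolker and Roth \cite{BR}, by which $K_{a,b}$ is generically rigid when $a,b\geq d+1$ and $a+b\geq\binom{d+2}2$.
\begin{enumerate}
\item[(R1)] The rank is additive over vertex-disjoint graphs. Moreover $\rk(K_S)=d|S|-\binom{d+1}2$ if $|S|\geq d$, and $\rk(K_S)=\binom{|S|}2$ otherwise. In both cases $d|S|-d^2\leq\rk(K_S)\leq d|S|$.
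\item[(R2)] Adding a new vertex with $j\leq d$ edges increases the rank by $j$.
\item[(R3)] If $a,b\geq d^2$, the closure of $K_{a,b}$ is the complete graph on its $a+b$ vertices.
\end{enumerate}
By (R1) we have $s(G)\geq\ex(G)$. By (R2), circuits of the matroid have minimum degree at least $d+1$. By (R1) and (R2), a vertex outside a rigid cluster has at most $d-1$ neighbours in it, even in $\cl(G)$. So rigid clusters are closed, and two of them share at most $d-1$ vertices. It follows that for fixed $\eta>0$ and large $n$ there are at most $2/\eta$ clusters of size at least $\eta n$.

Let $U_\eta(G)$ be the union of these large clusters. Let $\mathcal N_\eta(G)$ be the set of pairs of $\cl(G)$ that are contained in none of them. Both depend only on $\cl(G)$.

\begin{lemma}\label{lem:kst}
Let $\varepsilon\in(0,1)$ and $\eta=\varepsilon^{d^2}$. For $n$ large enough, $|\mathcal N_\eta(G)|\leq\varepsilon n^2$ for every graph $G$ on $[n]$.
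\end{lemma}

\begin{proof}
We use the double counting of K\H{o}v\'ari, S\'os and Tur\'an. Put $a=d^2$. If the bound fails, the graph $\mathcal N_\eta(G)$ has mean degree above $2\varepsilon n$. By convexity, some set of $a$ vertices has at least $n\binom{\lfloor2\varepsilon n\rfloor}{a}/\binom na\geq\eta n$ common neighbours in this graph. By (R3), the resulting complete bipartite graph lies in a rigid cluster of size at least $\eta n$. This contradicts the definition of $\mathcal N_\eta(G)$.
\end{proof}

\subsection{Comparison with the excess}

\begin{proposition}\label{prop:tame}
Let $t>0$ and $\delta\in(0,1)$. There is $\eta_0>0$ with the following property. For each $\eta\in(0,\eta_0]$ and $n$ large enough, the sum of $(t/n)^{|G|}$ over the graphs $G$ that violate \emph{(a)} or \emph{(b)} is at most $e^{-n}$, where:
\begin{enumerate}
\item[\emph{(a)}] $\ex_G(S)\geq-\delta n$ for every rigid cluster $S$ of $G$;
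\item[\emph{(b)}] $\ex_G(U_\eta(G))\geq s(G)-\delta n$.
\end{enumerate}
\end{proposition}

Since $s(G)\geq\ex(G)$, property (b) implies that $U_\eta(G)$ is $\delta$-optimal and that $|s(G)-\ex(G)|\leq\delta n$.

\begin{proof}
Call $G$ \emph{$(\theta,\eta')$-exceptional} if there are a set $S\subset[n]$, possibly empty, and disjoint $H,D\subset G$ such that
$$|D|\geq\theta n\qquad\text{and}\qquad D\subset\mathcal N_{\eta'}(H\cup K_S).$$

\emph{Step 1: exceptional graphs are rare.} Let $\eta'=\varepsilon^{d^2}$. We sum over $S$, $H$, $D$ and the remaining edges of $G$. The sum of $(t/n)^{|H|}$ over all graphs $H$ is at most $e^{tn/2}$. By Lemma \ref{lem:kst}, the exceptional graphs therefore have total weight at most
$$2^ne^{tn}\sum_{j\geq\theta n}\frac{(\varepsilon tn)^j}{j!}\leq\big(2e^{2t}\varepsilon^\theta\big)^n.$$
So for each $\theta>0$ there is $\eta(\theta)\in(0,1)$ such that the $(\theta,\eta(\theta))$-exceptional graphs have weight at most $e^{-2n}$ for large $n$.

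\emph{Step 2: clusters of subgraphs.} Suppose that $G$ is not $(\theta,\eta')$-exceptional. We claim that, for $n$ large,
\begin{equation}\label{eq:sub}
\ex_H(S)\geq-2\theta n\quad\text{for every }H\subset G\text{ and every rigid cluster }S\text{ of }H.
\end{equation}
Let $S_1,\dots,S_r$ be the clusters of $H$, other than $S$, of size at least $\eta'n$. Split $H$ into $H_0=H\cap K_S$, the set $H_1$ of the other edges lying in some $S_i$, and the rest $H_2$. Extend a basis of $K_S\cup H_1$ to a basis of $K_S\cup H$ with edges of $H_2$, and let $D$ be the set of unused edges of $H_2$.

Since $K_S\subset\cl(H)$, the graph $(H\setminus D)\cup K_S$ has closure $\cl(H)$. Hence $D\subset\mathcal N_{\eta'}((H\setminus D)\cup K_S)$, and so $|D|<\theta n$. On the other hand,
$$\rk(K_S\cup H_1)+|H_2|-|D|=\rk(H)\leq e_H(S)+\rk(H_1)+|H_2|.$$
The set $S'=S\setminus\bigcup_iS_i$ has at least $|S|-dr$ vertices and meets no edge of $H_1$. By (R1),
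$$\rk(K_S\cup H_1)\geq\rk(K_{S'})+\rk(H_1)\geq d|S|-d^2(r+1)+\rk(H_1).$$
Thus $-\ex_H(S)\leq|D|+d^2(r+1)$. As $r\leq2/\eta'$, this proves \eqref{eq:sub}.

\emph{Step 3: conclusion.} Take $\eta_0=\eta(\delta/3)$, $\eta\leq\eta_0$ and $\theta=\delta\eta/12$. By Step 1 we may assume that $G$ is neither $(\delta/3,\eta_0)$-exceptional nor $(\theta,\eta(\theta))$-exceptional. Then (a) follows from \eqref{eq:sub}.

For (b), let $H$ be a basis of $G$. It has the same clusters as $G$, and we now write $S_1,\dots,S_r$ for those of size at least $\eta n$. Among the $s(G)$ edges of $G\setminus H$, fewer than $\delta n/3$ belong to $\mathcal N_\eta(H)\subset\mathcal N_{\eta_0}(H)$. The others lie in $U_\eta(G)$. Only $O(1)$ edges lie in two of the $S_i$. Hence, by \eqref{eq:sub},
$$\ex_G(U_\eta(G))\geq\sum_{i=1}^r\ex_H(S_i)-O(1)+s(G)-\frac{\delta n}3\geq s(G)-\frac{2\delta n}3-O(1).\qedhere$$
\end{proof}

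\section{Properties of the limit functions}\label{sec:fun}

For $y>0$ let
$$\Gamma(y)=\ln\frac{P(y)}{y^d}+\frac y2,\qquad\zeta(y)=\frac{yP'(y)}{P(y)},\qquad\text{so that}\qquad y\Gamma'(y)=\zeta(y)-d+\frac y2.$$

\begin{lemma}\label{lem:gamma}
The function $\Gamma$ is strictly convex and attains its minimum at $\nu$. Moreover $\zeta(y)\leq\zeta(\nu)=d-\nu/2<1$ for $y\geq\nu$. In particular $P(y)/y$ is strictly decreasing on $[\nu,\infty)$.
\end{lemma}

\begin{proof}
Since $P'(y)=e^{-y}y^{d-1}/(d-1)!$, we have
$$e^{\Gamma(y)}=\frac1{(d-1)!}\int_0^1u^{d-1}e^{y(1/2-u)}\,\mathrm du,\qquad\frac1{\zeta(y)}=\int_0^1u^{d-1}e^{y(1-u)}\,\mathrm du.$$
So $\Gamma$ is strictly convex and $\zeta$ is decreasing. The sign of $\Gamma'(y)$ is that of
$$\int_0^{1/2}v\Big[\big(\tfrac12-v\big)^{d-1}e^{yv}-\big(\tfrac12+v\big)^{d-1}e^{-yv}\Big]\mathrm dv.$$
It is negative at $y=2d-2$, because $(1+2v)/(1-2v)>e^{4v}$. Also $\Gamma'(2d)=\zeta(2d)/(2d)>0$. Hence $\Gamma'$ has a unique zero, which lies in $(2d-2,2d)$. Finally,
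$$\EE[\Poi(y)\mid\Poi(y)\geq d+1]=\frac{y}{1-\zeta(y)/d}$$
equals $2d$ exactly when $\Gamma'(y)=0$. So this zero is $\nu$, and $\zeta(\nu)=d-\nu/2<1$.
\end{proof}

Call a pair $(\lambda,z)$ \emph{admissible} if $0<z\leq1$ and $y:=z\lambda\geq\nu$. For such a pair, \eqref{eq:xi} reads $\xi=\beta y\Gamma'(y)$. Thus $\xi=0$ if $y=\nu$, and $\xi>0$ if $y>\nu$.

For all $\lambda,z>0$, with $y=z\lambda$ and $\omega=\lambda^{d-1}/(d-1)!$, we have
\begin{equation}\label{eq:B}
B=z^{-d}e^yP(y)=\lambda^de^{\Gamma(y)+y/2},\qquad A'=A-\omega,\qquad\partial_\lambda B=zB+\omega,\qquad\frac{\lambda\omega}B=\zeta(y).
\end{equation}
We also set $\mu=t-\lambda=t(1-\beta)$. Then
\begin{equation}\label{eq:mu}
\mu=\frac{\lambda A}B=e^{-\Gamma(y)-y/2}\sum_{j<d}\frac{\lambda^{j+1-d}}{j!},\qquad\mathsf c=\mu(1+\beta)+y\beta.
\end{equation}

\begin{lemma}\label{lem:t}
\begin{enumerate}
\item[\emph{1)}] For fixed $z\in(0,1]$, $t$ is strictly increasing in $\lambda\in[\nu/z,\infty)$. It is also strictly increasing along the curve $z=z_q(\lambda)$, $\lambda\geq\nu$.
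\item[\emph{2)}] Along this curve, $\mathsf c$ equals $c_d$ at $\lambda=\nu$ and tends to $\sup I_q$ as $\lambda\to\infty$.
\item[\emph{3)}] Let $(\lambda,z)$ be admissible and let $J$ be a $\Poi(\lambda)$ variable conditioned to be smaller than $d$. Then for every $x>0$, with independent summands,
$$\mu\,\PP(J+\Poi(x)\geq d)<x.$$
\end{enumerate}
\end{lemma}

\begin{proof}
1) Differentiating $t=\lambda+\lambda A/B$ with \eqref{eq:B} gives $\partial_\lambda t=(1-\zeta(y))/\beta+(1-z)\mu>0$. Moreover $\partial_zt<0$, and $z_q$ is non-increasing.

2) At $\lambda=\nu$ we have $z=1$, $\beta=P(\nu)$ and $\mathsf c=t=c_d$. By \eqref{eq:mu}, $\mu$ stays bounded as $\lambda\to\infty$, so $\beta=\lambda/(\lambda+\mu)\to1$. If $q>0$, then $\mathsf c\geq y\beta\to\infty$. If $q=0$, then $y=\nu$, $\mu\to\zeta(\nu)$ and $\mathsf c\to2\zeta(\nu)+\nu=2d$.

3) The left-hand side equals
$$e^{-\Gamma(y)-y/2}\sum_{j<d}\frac{\lambda^{j+1-d}}{j!}\,\PP(\Poi(x)\geq d-j).$$
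Replacing $\lambda$ by $y\leq\lambda$ can only increase it, and gives $y\big(P(y+x)-P(y)\big)/P(y)$. This is smaller than $x$, since $P(y+x)/(y+x)<P(y)/y$.
\end{proof}

\section{A version of the model with a free number of edges}\label{sec:gc}

In this section the penalty bears on the excess. For $t>0$ and $z\in(0,1]$, the \emph{weight} of a graph $G$ on $[n]$ is $(t/n)^{|G|}z^{\ex(G)}$. We write $\Xi_n(t,z)$ for the total weight and $\mathbb Q_{t,z}$ for the associated probability measure. Note that $\Xi_n(t,z)\geq1$. We put $\Ent(\sigma)=-\sigma\ln\sigma-(1-\sigma)\ln(1-\sigma)$.

\subsection{An interpolation bound}

Let $G$ be a multigraph on a finite set $V$, in which a loop counts as one edge. For $b\in\mathbb Z_+^V$, let $\ex(G,b)$ be the excess of $G$ with $b_v$ further loops at each vertex $v$. The excess of a set is a supermodular function of the set, so a union of maximizers is a maximizer. Hence there is a \emph{largest maximizer}.

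\begin{lemma}\label{lem:interp}
For $p>0$, $h\geq0$ and $z\in(0,1]$, the sum over simple graphs $G$ on $V$ satisfies
$$\sum_Gp^{|G|}z^{\ex(G,b)}\leq\exp\Big(\frac{p|V|^2}2+\frac{(1-z)h^2}{2p}\Big)\prod_{v\in V}\EE\big[z^{(b_v+\Poi(h)-d)_+}\big].$$
\end{lemma}

\begin{proof}
For $\theta\in[0,1]$, build $G_\theta$ by independently placing $\Poi(\theta p/2)$ edges $uv$ for each ordered pair $(u,v)\in V^2$, and $\Poi((1-\theta)h)$ loops at each vertex. Let $R$ be the largest maximizer for $(G_\theta,b)$, and let $\psi(\theta)=\EE[z^{\ex(G_\theta,b)}]$. A new edge or loop increases the excess by $1$ if its endpoints are in $R$, and leaves it unchanged otherwise. Therefore
$$\psi'(\theta)=(1-z)\,\EE\Big[z^{\ex(G_\theta,b)}\Big(h|R|-\frac{p|R|^2}2\Big)\Big]\leq\frac{(1-z)h^2}{2p}\,\psi(\theta).$$
Now $\psi(0)$ is the product in the statement, and $G_1$ equals a given simple graph $G$ with probability $e^{-p|V|^2/2}p^{|G|}$.
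\end{proof}

With $b=0$ and $p=t/n$ we get, for all $n$ and all $h>0$,
\begin{equation}\label{eq:upper}
\frac1n\ln\Xi_n(t,z)\leq\Phi(t,z,h):=\ln W(h,z)-h+\frac t2+\frac{(1-z)h^2}{2t}.
\end{equation}
In the rest of this section $(\lambda,z)$ is an admissible pair, $y,W,\beta,t,\mu,\xi$ are its parameters, $c=\mathsf c(\lambda,z)$, and
\begin{equation}\label{eq:phi}
\varphi=\Phi(t,z,\lambda)=\ln W+\frac{t(1-\beta)^2}2-\frac{zt\beta^2}2.
\end{equation}

\subsection{Sizes of closed and nearly optimal sets}

\begin{proposition}\label{prop:sizes}
For every $\varepsilon\in(0,1)$ there is $\delta\in(0,1)$ such that, for $n$ large enough, the graphs having a closed $\delta$-optimal set $R$ with
$$|R|\geq\varepsilon n\qquad\text{and}\qquad\big||R|-\beta n\big|\geq\varepsilon n$$
have total weight at most $e^{n(\varphi-\delta)}$.
\end{proposition}

\begin{proof}
Fix $R$ of size $k=\sigma n\geq\varepsilon n$. Let $H$ and $G'$ be the graphs induced on $R$ and on its complement. For $v\notin R$, let $b_v\leq d-1$ be the number of neighbours of $v$ in $R$. Considering the supersets of $R$, and then its subsets, gives
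\begin{equation}\label{eq:split}
\ex(G)\geq|H|-dk+\ex(G',b),\qquad|H|\geq dk+\ex(H)-\delta n.
\end{equation}
By the first inequality, the total weight for this $R$ is at most the product of an inner sum and an outer sum.

\emph{The inner sum.} This is the sum of $(t/n)^{|H|}z^{|H|-dk}$ over the graphs $H$ that satisfy the second inequality of \eqref{eq:split}. Put $x=zt\sigma$ and $u=\max(x,\nu)$, and let $T\geq t$, so that $x\leq u\leq T$. Since $zt/n=x/k$ and $\ex(H)\geq0$,
$$\Big(\frac{zt}n\Big)^{|H|}=\Big(\frac Tk\Big)^{|H|}\Big(\frac uT\Big)^{|H|}\Big(\frac xu\Big)^{|H|}\leq\Big(\frac xT\Big)^{dk-\delta n}\Big(\frac Tk\Big)^{|H|}\Big(\frac uT\Big)^{\ex(H)}.$$
By \eqref{eq:upper} with $h=T$, we have $\Xi_k(T,u/T)\leq\big(W(T,u/T)e^{-u/2}\big)^k$. By \eqref{eq:B}, the inner sum is thus at most
\begin{equation}\label{eq:inner}
(T/x)^{\delta n}\,(t\sigma)^{dk}\,\big(e^{\Gamma(u)}+T^{-d}A(T)\big)^k.
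\end{equation}

\emph{The outer sum.} This is the sum over $G'$ and over the edges leaving $R$, with the factor $z^{\ex(G',b)}$. The ways to join a vertex to $R$ by $i$ edges have weight at most $(t\sigma)^i/i!$. Lemma \ref{lem:interp} with $h=(\lambda-t\sigma)_+$ bounds the outer sum by
\begin{equation}\label{eq:outer}
\exp\Big(n\Big[\frac{t(1-\sigma)^2}2+\frac{(1-z)h^2}{2t}\Big]\Big)\big(e^{-h}\widetilde W\big)^{n-k},\qquad\widetilde W=\sum_{i<d}\sum_{j\geq0}\frac{(t\sigma)^ih^j}{i!\,j!}z^{(i+j-d)_+}.
\end{equation}

Define a continuous function on $(0,1]$ by
$$\Psi(\sigma)=\Ent(\sigma)+\sigma\big(d\ln(t\sigma)+\Gamma(u)\big)+(1-\sigma)(\ln\widetilde W-h)+\frac{t(1-\sigma)^2}2+\frac{(1-z)h^2}{2t}.$$
Let $\kappa>0$. We have $T^{-d}A(T)\to0$ as $T\to\infty$, and $x\geq zt\varepsilon$. So if $T$ is large and then $\delta$ is small, the product of $\binom nk$, \eqref{eq:inner} and \eqref{eq:outer} is at most $e^{n(\Psi(\sigma)+\kappa)}$ for all $\sigma\geq\varepsilon$. By compactness, it remains to prove that $\Psi(\sigma)<\varphi$ for all $\sigma\in(0,1]\setminus\{\beta\}$.

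\underline{Case 1}, when $\sigma\leq\beta$. Here $h=t(\beta-\sigma)$ and $x+zh=y$. Put $g=P(x)/P(y)$. Without the restriction $i<d$ the sum $\widetilde W$ would be $W$, so
$$\widetilde W=W-z^{-d}e^xP(x)e^{zh}=W(1-\beta g).$$
We also have
$$d\ln(t\sigma)+\Gamma(x)=\ln(W\beta g)-y+\frac x2$$
and
$$\sigma\Big(\frac x2-y\Big)-h(1-\sigma)+\frac{t(1-\sigma)^2}2+\frac{(1-z)h^2}{2t}=\frac{t(1-\beta)^2}2-\frac{zt\beta^2}2.$$
Together with \eqref{eq:phi}, these identities give
$$\varphi-\Psi(\sigma)=\Big[\sigma\ln\frac\sigma{\beta g}+(1-\sigma)\ln\frac{1-\sigma}{1-\beta g}\Big]+\sigma\big(\Gamma(x)-\Gamma(u)\big).$$
In particular $\Psi(\beta)=\varphi$. The bracket is a relative entropy, and the last term is non-negative by Lemma \ref{lem:gamma}. Suppose that $\sigma<\beta$. If $x<\nu$, the last term is positive. If $\nu\leq x<y$, then $g>x/y=\sigma/\beta$ by Lemma \ref{lem:gamma}, so the bracket is positive.

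\underline{Case 2}, when $\sigma>\beta$. Here $h=0$ and $u=x$. With $A,B,\omega$ now evaluated at $(t\sigma,z)$,
$$\Psi(\sigma)=\Ent(\sigma)+\sigma\ln B+(1-\sigma)\ln A-\frac{zt\sigma^2}2+\frac{t(1-\sigma)^2}2.$$
By \eqref{eq:B}, for $\sigma<1$,
$$\Psi'(\sigma)=(\ln v_2-v_2)-(\ln v_1-v_1),\qquad v_1=\frac{t\sigma\omega}B=\zeta(x)<1,\qquad v_2=\frac{t(1-\sigma)\omega}A.$$
Since $t\sigma>\lambda$, Lemma \ref{lem:t} 1) gives $t\sigma(A+B)/B>t$, which means that $v_2<v_1$. The map $v\mapsto\ln v-v$ is increasing on $(0,1)$. So $\Psi'<0$ on $(\beta,1)$, and $\Psi(\sigma)<\Psi(\beta)=\varphi$.
\end{proof}

\subsection{Free energy and concentration}

\begin{lemma}\label{lem:conc}
Assume that $\ln\Xi_n(t,z)=n\varphi+o(n)$, and let $\varepsilon>0$. The events $\{||G|-cn/2|\geq\varepsilon n\}$ and $\{\ex(G)\leq(\xi-\varepsilon)n\}$ have exponentially small $\mathbb Q_{t,z}$-probability. If $z<1$, so does $\{\ex(G)\geq(\xi+\varepsilon)n\}$.
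\end{lemma}

\begin{proof}
At the point $(t,z,\lambda)$ we have $t\,\partial_t\Phi=c/2$ and, by \eqref{eq:B}, $z\,\partial_z\Phi=\beta y\Gamma'(y)=\xi$. So for small $\alpha,\alpha'$ with $ze^{\alpha'}\leq1$, the bound \eqref{eq:upper} with $h=\lambda$ gives
$$\frac1n\ln\mathbb Q_{t,z}\big[e^{\alpha|G|+\alpha'\ex(G)}\big]=\frac1n\ln\frac{\Xi_n(te^\alpha,ze^{\alpha'})}{\Xi_n(t,z)}\leq\frac{\alpha c}2+\alpha'\xi+O(\alpha^2+\alpha'^2)+o(1).$$
The claims follow from Markov's inequality.
\end{proof}

\begin{proposition}\label{prop:lower}
For every admissible pair, $\ln\Xi_n(t,z)=n\varphi+o(n)$.
\end{proposition}

\begin{proof}
Only the lower bound is needed. It is clear when $z=1$, since then $\varphi=t/2$. We first assume that $y>\nu$, and construct graphs from a dense part on about $\beta n$ vertices and a subcritical remainder.

\emph{Step 1: the dense part.} Call a graph $H$ on $k$ vertices \emph{full} if $\ex(H)=|H|-dk$. Let $M_k(p)$ be the sum of $p^{|H|}$ over full graphs. We claim that, for some $k=\beta n+o(n)$,
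\begin{equation}\label{eq:full}
M_k(zt/n)\geq\big(P(y)e^{y/2}\big)^ke^{-o(n)}.
\end{equation}
The pair $(y,1)$ is admissible, with parameters $\beta_0=P(y)$, $t_0=y/\beta_0$ and $\xi_0>0$. Let $n_0=\lceil\beta n/\beta_0\rceil$, so that $t_0/n_0\leq zt/n$. The measure $\mathbb Q_{t_0,1}$ on $n_0$ vertices is the law of a binomial random graph. By Lemma \ref{lem:conc}, its excess is positive with high probability. By Lemma \ref{lem:small}, its largest maximizer $R$ then has more than $\gamma n_0$ vertices, for some $\gamma>0$.

The set $R$ is closed and $0$-optimal, so Proposition \ref{prop:sizes} shows that $|R|/n_0\to\beta_0$ in probability. Hence some value $k=\beta_0n_0+o(n)$ of $|R|$ has probability at least $1/(2n_0)$. Since $R$ is closed and induces a full graph,
$$e^{t_0n_0/2-o(n)}\leq\binom{n_0}kM_k(t_0/n_0)\,A(t_0k/n_0)^{n_0-k}\exp\Big(\frac{t_0(n_0-k)^2}{2n_0}\Big).$$
As $A(y)=e^y(1-\beta_0)$, we have
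$$\frac{t_0}2-\Ent(\beta_0)-(1-\beta_0)\ln A(y)-\frac{t_0(1-\beta_0)^2}2=\beta_0\Big(\ln P(y)+\frac y2\Big).$$
This proves \eqref{eq:full}, because $M_k$ is non-decreasing.

\emph{Step 2: the remainder.} Fix $R\subset[n]$ of size $k$. Consider the sets of edges disjoint from $K_R$ that leave $R$ closed, with weight $t/n$ per edge. Their total weight is
\begin{equation}\label{eq:rest}
\exp\Big(n\Big[(1-\beta)\ln A(\lambda)+\frac{t(1-\beta)^2}2+o(1)\Big]\Big).
\end{equation}
After normalization, the numbers $b_v$ of neighbours in $R$ are i.i.d.\ and converge in law to the variable $J$ of Lemma \ref{lem:t}. The graph $G'$ outside $R$ is an independent binomial graph whose mean degree tends to $\mu$.

Peel $G'$ in rounds: in each round, delete every vertex $v$ whose current degree in $G'$ is at most $d-b_v$. Survival for $i$ rounds depends on a neighbourhood of bounded radius, and $G'$ converges locally to the Galton--Watson tree with $\Poi(\mu)$ offspring. On this tree, let $r_i$ be the probability that the root survives $i$ rounds when it is given one extra neighbour that is never deleted. Then
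$$r_0=1,\qquad r_{i+1}=\PP(J+\Poi(\mu r_i)\geq d),$$
and a given vertex of $G'$ survives $i$ rounds with probability at most $r_i+o(1)$. The sequence $(r_i)$ decreases to a fixed point, which is $0$ by Lemma \ref{lem:t} 3).

So the set $\mathcal O$ of vertices that are never deleted has expected size $o(n)$. Degrees have bounded second moments, so by Cauchy--Schwarz the expected number of edges meeting $\mathcal O$ is also $o(n)$. We keep only the configurations for which both quantities are at most $\varepsilon_nn$. For a suitable $\varepsilon_n\to0$, they carry at least half of the weight \eqref{eq:rest}.

\emph{Step 3: assembling the two parts.} Let $G$ be the union of such a configuration and of a full graph $H$ on $R$. Let $S'$ be a non-empty set of deleted vertices, listed in order of deletion. Each of them has at most $d$ edges to $R$ and to later vertices of $S'$ in total, and the last one has at most $d-1$. Therefore
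$$\ex_G(S)<\ex_G(S\cap R)\leq\ex_G(R)\qquad\text{whenever }S\subset[n]\setminus\mathcal O\text{ and }S\not\subset R.$$
So $R$ is the largest maximizer of the graph induced on $[n]\setminus\mathcal O$, and $\ex(G)\leq|H|-dk+\varepsilon_nn$. In particular $G$ and $\mathcal O$ determine $R$, so each graph arises from at most $e^{o(n)}$ sets $R$. Summing over $R$ and using \eqref{eq:full}, \eqref{eq:rest} and \eqref{eq:B}, we obtain
$$\liminf_{n\to\infty}\frac1n\ln\Xi_n(t,z)\geq\Ent(\beta)+\beta\Big(\ln B-\frac y2\Big)+(1-\beta)\ln A+\frac{t(1-\beta)^2}2=\varphi.$$

\emph{The case $y=\nu$.} The excess is non-decreasing in $G$, so each edge has $\mathbb Q_{t,z}$-probability at most $t/n$. This gives $\partial_t\ln\Xi_n(t,z)\leq n/2$ for all $t$. It then suffices to apply the previous case to $(\lambda',z)$ and to let $\lambda'\downarrow\lambda$.
\end{proof}

\section{Convergence of the free energy}\label{sec:free}

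\subsection{Fixing the number of edges}

In this subsection $z=z_q(\lambda)$, and $t$, $c=\mathsf c(\lambda,z)$ and $\varphi$ are regarded as functions of $\lambda\geq\nu$.

\begin{lemma}\label{lem:micro}
For all $m$ we have $Z_{n,m}(q)(t/n)^m\leq e^{n\varphi}$. If $\lambda>\nu$, there is a sequence $m_n=cn/2+o(n)$ such that $Z_{n,m_n}(q)(t/n)^{m_n}\geq e^{n\varphi-o(n)}$.
\end{lemma}

\begin{proof}
The first claim follows from $q^{s(G)}\leq z^{\ex(G)}$ and \eqref{eq:upper}.

If $\lambda>\nu$, then $z<1$. By Proposition \ref{prop:lower}, Lemma \ref{lem:conc} and Proposition \ref{prop:tame}, the triple $(|G|,\ex(G),s(G))/n$ converges in $\mathbb Q_{t,z}$-probability to $(c/2,\xi,\xi)$. So there are positive integers $\ell=o(n)$ and $m'=cn/2+o(n)$ such that the graphs with $m'$ edges, $|\ex(G)-\xi n|\leq\ell$ and $|s(G)-\xi n|\leq\ell$ have total weight $e^{n\varphi-o(n)}$.

If $z=q$, these graphs satisfy $q^{s(G)}\geq q^{2\ell}z^{\ex(G)}$, and we take $m_n=m'$. Otherwise $y=\nu$ and $\xi=0$, so each of them can be made stress-free by deleting exactly $\ell$ edges. A given stress-free graph is obtained from at most $(en^2/\ell)^\ell=n^\ell e^{o(n)}$ of them. Since $Z_{n,m}(q)\geq Z_{n,m}(0)$, we can take $m_n=m'-\ell$.
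\end{proof}

We can now justify Definition \ref{def:param}.

\begin{lemma}\label{lem:mono}
The map $\lambda\mapsto\mathsf c(\lambda,z_q(\lambda))$ is an increasing homeomorphism from $[\nu,\infty)$ onto $I_q\cap[c_d,\infty)$.
\end{lemma}

\begin{proof}
Let $\nu<\lambda<\lambda'$. Comparing the two bounds of Lemma \ref{lem:micro} gives
$$\varphi-\frac c2\ln t\leq\varphi'-\frac c2\ln t',\qquad\varphi'-\frac{c'}2\ln t'\leq\varphi-\frac{c'}2\ln t,$$
where primes denote values at $\lambda'$. Adding, we get $(c'-c)\ln(t'/t)\geq0$. By Lemma \ref{lem:t} 1), the map is therefore non-decreasing.

The functions $\lambda\mapsto\mathsf c(\lambda,\nu/\lambda)$ and, for $q>0$, $\lambda\mapsto\mathsf c(\lambda,q)$ are real-analytic on $(0,\infty)$. They tend to infinity as $\lambda\to0$, by \eqref{eq:mu} and because $d\geq2$. So they are constant on no interval, and the map is strictly increasing. It is continuous, and its range is given by Lemma \ref{lem:t} 2).
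\end{proof}

\subsection{Proof of Theorem \ref{thm:free}}

For Theorem \ref{thm:stress} we need slightly more general models. A \emph{penalty of type $q$} is a sequence of functions $w=w_n$ on $\mathbb Z_+$ of one of the forms
$$w(s)=q^s,\qquad\text{or, only when }q=0,\qquad w(s)=\one_{\{s\leq j_n\}}\ \text{ with integers }0\leq j_n=o(n).$$
From now on $w$ is such a penalty. We write $Z_m$ for the sum and $a_m$ for the average of $w(s(G))$ over the graphs with $m$ edges. We write $\PP$ for the law on these graphs that is proportional to $w(s(G))$.

The sequence $(a_m)$ is non-increasing, since adding an edge cannot decrease $s$. It is log-concave by Theorem \ref{thm:BH}. For the second form we apply that theorem to the union of the rigidity matroid and the uniform matroid of rank $j_n$, whose independent sets are the graphs with $s(G)\leq j_n$.

We now use the parameters of $(q,c)$, and put $\varphi=t/2$ when $c<c_d$. Then $t=t(c)$ and $\varphi=\varphi(c)$ are continuous on $I_q$. Theorem \ref{thm:free} is contained in the following statement.

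\begin{proposition}\label{prop:ratio}
If $2m/n\to c\in I_q$, then $n^{-1}\ln a_m\to f(c)$ and $a_{m+1}/a_m\to c/t$.
\end{proposition}

\begin{proof}
For $c,c'\in I_q$ put
$$f_{c'}(c)=\varphi(c')-\frac c2\Big(1+\ln\frac{t(c')}c\Big).$$
Since $(1-z)\lambda^2/t=t-c$, we have $\varphi=\ln W-\lambda+t-c/2$, and so $f_c(c)=f(c)$. For any fixed $z'\in(0,1]$ with $z'\geq q$,
\begin{equation}\label{eq:dom}
w(s(G))\leq e^{o(n)}(z')^{\ex(G)}\qquad\text{uniformly in }G.
\end{equation}
The number of graphs with $m$ edges is $n^m\exp\big(\frac c2(1-\ln c)n+o(n)\big)$. Hence \eqref{eq:upper} gives
$$\limsup_{n\to\infty}n^{-1}\ln a_m\leq f_{c'}(c)\qquad\text{for every }c'\in I_q.$$
Conversely, Lemma \ref{lem:micro}, the bound $w(s)\geq q^s$ and the monotonicity of $(a_m)$ give $\liminf n^{-1}\ln a_m\geq f(c')$ for every $c'\in I_q$ above $\max(c,c_d)$. The function $f$ is continuous and vanishes on $(0,c_d]$. So $n^{-1}\ln a_m\to f(c)$, and $f(c)=\min_{c'}f_{c'}(c)$.

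It follows that
$$f_{c'}(c')-f_{c'}(c)\leq f(c')-f(c)\leq f_c(c')-f_c(c).$$
As $t$ is continuous, $f$ is differentiable, with $f'(c)=\frac12\ln(c/t)$. For $\ell=\lfloor\varepsilon n/2\rfloor$, log-concavity gives
$$(a_{m+\ell}/a_m)^{1/\ell}\leq a_{m+1}/a_m\leq(a_m/a_{m-\ell})^{1/\ell}.$$
Both bounds tend to $e^{2f'(c)}=c/t$ as $n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\section{Giant cluster and self-stresses}\label{sec:giant}

We keep a penalty of type $q$ and assume that $2m/n\to c\in I_q$. Let $G$ have law $\PP$, let $e$ be a uniform non-edge of $G$, and let $\rho=\PP(e\in\cl(G)\mid G)$. Adding a uniform non-edge to a uniform graph gives a uniform graph. So Proposition \ref{prop:ratio} and \eqref{eq:param} yield
\begin{equation}\label{eq:key}
\EE\Big[\frac{w(s(G\cup\{e\}))}{w(s(G))}\Big]=\frac{a_{m+1}}{a_m}\longrightarrow1-(1-z)\beta^2.
\end{equation}
We write $\mathcal G=\{L_1>\beta n/2\}$.

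\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:edge}}

\begin{lemma}\label{lem:dicho}
Let $c>c_d$. Then $s/n\to\xi$ in probability, and
\begin{equation}\label{eq:rho}
\frac{L_1+L_2}n\leq\beta+o_\PP(1),\qquad\Big(\frac{L_1}n\Big)^2-o(1)\leq\rho\leq\beta\,\frac{L_1}n+o_\PP(1).
\end{equation}
If moreover $c<c_{d,q}$, then $L_1/n=\beta\one_{\mathcal G}+o_\PP(1)$ and $\rho=\beta^2\one_{\mathcal G}+o_\PP(1)$.
\end{lemma}

\begin{proof}
By Propositions \ref{prop:ratio} and \ref{prop:lower}, $Z_m(t/n)^m=e^{o(n)}\Xi_n(t,z)$. With \eqref{eq:dom}, this gives $\PP\leq e^{o(n)}\mathbb Q_{t,z}$. So the events bounded in Proposition \ref{prop:tame}, Proposition \ref{prop:sizes} and Lemma \ref{lem:conc} have exponentially small $\PP$-probability. This already shows that $s/n\to\xi$.

Fix $\varepsilon\in(0,\beta/2)$ and take $\delta$ from Proposition \ref{prop:sizes}. For every small enough $\eta$, the set $U_\eta(G)$ is $\delta$-optimal with high probability. Add to it, one at a time, vertices with at least $d$ neighbours in the current set. The excess of the set never decreases, and we end with a closed $\delta$-optimal set. Hence $|U_\eta(G)|<(\beta+\varepsilon)n$ with high probability, and then
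$$\sum_{i:\,L_i\geq\eta n}L_i\leq(\beta+\varepsilon)n+O(1).$$
Since $\varepsilon$ and $\eta$ can be taken arbitrarily small, this gives the first bound in \eqref{eq:rho}. With Lemma \ref{lem:kst} it also gives the upper bound on $\rho$. The lower bound on $\rho$ holds because $\cl(G)$ contains a clique on $L_1$ vertices and $m=O(n)$.

If $c<c_{d,q}$, then $\xi=0$. With high probability $\ex(G)\leq\delta n/2$, and every rigid cluster has excess at least $-\delta n/2$ by Proposition \ref{prop:tame} (a). Every cluster is then closed and $\delta$-optimal. By Proposition \ref{prop:sizes}, its size is below $\varepsilon n$ or within $\varepsilon n$ of $\beta n$. This is the claim on $L_1$, and the claim on $\rho$ follows from \eqref{eq:rho}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:main}.} For $w(s)=q^s$, the left-hand side of \eqref{eq:key} is $1-(1-q)\EE[\rho]$. Thus
$$\EE[\rho]\longrightarrow\pi\beta^2.$$
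If $c\leq c_d$, then $\pi=0$. The lower bound on $\rho$ in \eqref{eq:rho} holds for every $c$, so $L_1/n\to0$ in probability.

If $c_d<c<c_{d,q}$, Lemma \ref{lem:dicho} gives $\PP(\mathcal G)\to\pi$, and hence the limit of $L_1/n$.

If $c\geq c_{d,q}$, then $\pi=1$. By \eqref{eq:rho}, we have $\liminf\EE[L_1/n]\geq\beta$ and $L_1/n\leq\beta+o_\PP(1)$. So $L_1/n\to\beta$ in probability.

In each case $L_2/n\to0$, by $L_2\leq L_1$ and, for $c>c_d$, the first bound in \eqref{eq:rho}. The description of $\pi$ follows from Lemma \ref{lem:mono}. \hfill$\square$

\medskip
\noindent\textbf{Proof of Corollary \ref{cor:edge}.} Let $J_n$ be the probability in question. The event $\mathcal G$ is increasing, and an edge that creates it is not in $\cl(G)$. The argument for \eqref{eq:key} therefore gives
$$\frac{a_{m+1}}{a_m}\,\PP\big(\mathrm G_{q,n}(m+1)\in\mathcal G\big)=\EE\big[\one_{\mathcal G}\big(1-(1-q)\rho\big)\big]+J_n.$$
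By Theorem \ref{thm:main} and Lemma \ref{lem:dicho}, $J_n$ converges to
$$\pi\big(1-(1-z)\beta^2\big)-\pi\big(1-(1-q)\beta^2\big)=\pi(z-q)\beta^2.$$
Finally $z-q=(1-q)(1-\pi)$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:stress}}

We first show that there is no stress without a giant cluster.

\begin{lemma}\label{lem:circuit}
There is $\gamma>0$ such that, with high probability, every circuit contained in $G$ has more than $\gamma n$ vertices. Moreover
$$\lim_{\eta\to0}\ \limsup_{n\to\infty}\ \PP(s\geq1,\ L_1<\eta n)=0.$$
\end{lemma}

\begin{proof}
By log-concavity and Proposition \ref{prop:ratio}, there is a constant $C$ such that, for $n$ large and $1\leq i\leq m$,
$$\frac{Z_{i-1}}{Z_i}=\frac i{\binom n2-i+1}\cdot\frac{a_{i-1}}{a_i}\leq\frac m{\binom n2-m}\cdot\frac{a_m}{a_{m+1}}\leq\frac Cn.$$
Deleting edges cannot decrease $w(s(G))$. So $\PP(D\subset G)\leq Z_{m-|D|}/Z_m\leq(C/n)^{|D|}$ for every set $D$ of at most $m$ edges, and Lemma \ref{lem:small} applies. Circuits have minimum degree at least $3$, which proves the first claim.

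Let $\eta=\varepsilon^{d^2}$. If an edge $e'$ lies in a circuit of $G$, then $G\setminus\{e'\}$ has the same closure as $G$, and this closure contains $e'$. If also $L_1<\eta n$, the closure has at most $\varepsilon n^2$ pairs by Lemma \ref{lem:kst}. Summing first over $G\setminus\{e'\}$ and then over $e'$, we get
$$\EE\big[\one_{\{L_1<\eta n\}}\,\#\{e'\in G:\ e'\text{ lies in a circuit of }G\}\big]\leq\varepsilon n^2\,\frac{Z_{m-1}}{Z_m}\leq C\varepsilon n.$$
If $s\geq1$ there is a circuit, and outside an event of vanishing probability it has more than $\gamma n$ edges. Thus $\PP(s\geq1,L_1<\eta n)\leq C\varepsilon/\gamma+o(1)$.
\end{proof}

The support of a non-zero self-stress contains a circuit, so the last sentence of Theorem \ref{thm:stress} is proved. Point 1) follows from Lemma \ref{lem:circuit} and Theorem \ref{thm:main}. Point 3) follows from Lemma \ref{lem:dicho}, since $y>\nu$ when $c>c_{d,q}$.

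Now let $c_d<c<c_{d,q}$, and recall that $(q,c)$ and $(0,c)$ have the same parameters. Let $N_j$ be the number of graphs with $m$ edges and $s\leq j$, with $N_{-1}=0$. Take any sequence $1\leq j_n=o(n)$ and the penalty $\one_{\{s\leq j_n\}}$. The left-hand side of \eqref{eq:key} is then $1-\EE[\rho\one_{\{s=j_n\}}]$, so Lemma \ref{lem:dicho} gives $\PP(s=j_n,\mathcal G)\to1-z$. By Lemmas \ref{lem:dicho} and \ref{lem:circuit}, $\PP(s=j_n,\mathcal G^c)\to0$. Therefore
\begin{equation}\label{eq:Nj}
N_{j_n-1}/N_{j_n}\longrightarrow z.
\end{equation}
In particular $N_j/N_0\to z^{-j}$ for each fixed $j$.

Fix $z'\in(q,z)$. Since \eqref{eq:Nj} holds for every such sequence, there is $\delta>0$ such that $N_{j-1}\geq z'N_j$ for all large $n$ and all $1\leq j\leq\delta n$. Indeed, a diagonal choice would otherwise give a sequence that violates \eqref{eq:Nj}. So $q^jN_j/N_0\leq(q/z')^j$ in this range.

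We return to the penalty $q^s$. By Lemma \ref{lem:dicho}, $s\leq\delta n$ with high probability. Dominated convergence gives
$$\frac{Z_{n,m}(q)}{N_0}=(1+o(1))\sum_{0\leq j\leq\delta n}q^j\,\frac{N_j-N_{j-1}}{N_0}\longrightarrow1+(1-z)\sum_{j\geq1}\Big(\frac qz\Big)^j=\frac{z(1-q)}{z-q}.$$
Hence, for $j\geq1$,
$$\PP(s=j)\longrightarrow\frac{(z-q)(1-z)}{z(1-q)}\Big(\frac qz\Big)^j=\pi\Big(1-\frac qz\Big)\Big(\frac qz\Big)^j,$$
while $\PP(s\geq1,\mathcal G^c)\to0$ by Lemmas \ref{lem:dicho} and \ref{lem:circuit}. Given $s=0$, the graph is distributed as $\mathrm G_{0,n}(m)$, for which $\mathcal G$ has limiting probability $1-z$. So $\PP(s=0,\mathcal G)\to\pi(1-q/z)$ and $\PP(s=0,\mathcal G^c)\to1-\pi$. This proves point 2). \hfill$\square$

\section{Concluding remarks and open questions}\label{sec:open}

$\bullet$ \textbf{The other clusters.} In the plane, a rigid cluster with $k\geq2$ vertices spans at least $2k-3$ edges. By Theorem \ref{thm:main} and Lemma \ref{lem:small}, every cluster other than the giant one therefore has at most three vertices, with high probability. For $d\geq3$ a cluster need not induce a rigid subgraph, and we only obtain the bound $o(n)$. We have not shown that the giant cluster induces a rigid subgraph in these dimensions.

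\smallskip
\noindent$\bullet$ \textbf{Lattices.} Log-concavity and the identity in \eqref{eq:key} hold for subgraphs of any finite graph. On the triangular lattice of \cite{CBM}, we lack both the differentiability of the free energy and the dichotomy of Lemma \ref{lem:dicho}. The existence of the intermediate phase there remains open.

\smallskip
\noindent$\bullet$ \textbf{Prescribed degrees.} The networks simulated in \cite{BBLS} have prescribed degrees and angular constraints. Theorem \ref{thm:BH} does not apply to them directly, and a substitute for it would be needed.

\appendix
\section{Appendix}

\subsection{Ultra log-concavity}

\begin{theorem}[Br\"and\'en--Huh \cite{BH}, Corollaries 6 and 7]\label{thm:BH}
Consider a matroid with rank function $r$ on a finite set $E$, and let $q\in[0,1]$. Let $a_m$ be the average of $q^{|D|-r(D)}$ over the subsets $D\subset E$ of size $m$. Then $a_m^2\geq a_{m-1}a_{m+1}$ for $0<m<|E|$.
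\end{theorem}

The case $q=0$ is the strongest form of Mason's conjecture, which was proved independently by Anari, Liu, Oveis Gharan and Vinzant \cite{ALOV}.

\subsection{Small subgraphs}

\begin{lemma}\label{lem:small}
Let $G$ be a random graph on $[n]$ such that $\PP(D\subset G)\leq(C/n)^{|D|}$ for every set of edges $D$. There is $\gamma=\gamma(C)>0$ such that, with high probability, every set of $k$ vertices with $1\leq k\leq\gamma n$ spans fewer than $5k/4$ edges.
\end{lemma}

\begin{proof}
Only $k\geq4$ matters. Put $\ell=\lceil5k/4\rceil$ and assume that $eC\gamma\leq1$. The probability that some set of size $k$ spans at least $\ell$ edges is at most
$$\Big(\frac{en}k\Big)^k\Big(\frac{eCk^2}{2\ell n}\Big)^\ell\leq\Big(e(eC)^{5/4}\Big(\frac kn\Big)^{1/4}\Big)^k.$$
For $\gamma$ small this is at most $2^{-k}$, and it tends to $0$ for each fixed $k$. So the sum over $k$ tends to $0$.
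\end{proof}

\begin{thebibliography}{99}
\bibitem{ALOV} N.~Anari, K.~Liu, S.~Oveis Gharan and C.~Vinzant, \emph{Log-concave polynomials III: Mason's ultra-log-concavity conjecture for independent sets of matroids}, Proc. Amer. Math. Soc. 152 (2024).
\bibitem{Barre} J.~Barr\'e, \emph{Hierarchical models of rigidity percolation}, arXiv:0907.4233 (2009).
\bibitem{BBLS} J.~Barr\'e, A.~R.~Bishop, T.~Lookman and A.~Saxena, \emph{Adaptability and ``intermediate phase'' in randomly connected networks}, Phys. Rev. Lett. 94 (2005), 208701.
\bibitem{BLM} J.~Barr\'e, M.~Lelarge and D.~Mitsche, \emph{On rigidity, orientability, and cores of random graphs with sliders}, Random Structures Algorithms 52 (2018).
\bibitem{BGT} M.~Bayati, D.~Gamarnik and P.~Tetali, \emph{Combinatorial approach to the interpolation method and scaling limits in sparse random graphs}, Ann. Probab. 41 (2013).
\bibitem{BR} E.~D.~Bolker and B.~Roth, \emph{When is a bipartite graph a rigid framework?}, Pacific J. Math. 90 (1980).
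\bibitem{BGJ} B.~Bollob\'as, G.~Grimmett and S.~Janson, \emph{The random-cluster model on the complete graph}, Probab. Theory Related Fields 104 (1996).
\bibitem{BH} P.~Br\"and\'en and J.~Huh, \emph{Hodge--Riemann relations for Potts model partition functions}, arXiv:1811.01696; see also \emph{Lorentzian polynomials}, Ann. of Math. 192 (2020).
\bibitem{BCM} M.-A.~Bri\`ere, M.~V.~Chubynsky and N.~Mousseau, \emph{Self-organized criticality in the intermediate phase of rigidity percolation}, Phys. Rev. E 75 (2007), 056108.
\bibitem{CSW} J.~A.~Cain, P.~Sanders and N.~Wormald, \emph{The random graph threshold for $k$-orientability and a fast algorithm for optimal multiple-choice allocation}, Proc. SODA (2007).
\bibitem{CBM} M.~V.~Chubynsky, M.-A.~Bri\`ere and N.~Mousseau, \emph{Self-organization with equilibration: a model for the intermediate phase in rigidity percolation}, Phys. Rev. E 74 (2006), 016116.
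\bibitem{FR} D.~Fernholz and V.~Ramachandran, \emph{The $k$-orientability thresholds for $G_{n,p}$}, Proc. SODA (2007).
\bibitem{FL} S.~Franz and M.~Leone, \emph{Replica bounds for optimization problems and diluted spin systems}, J. Stat. Phys. 111 (2003).
\bibitem{GP} M.~Gruda and Y.~Peled, \emph{Asymptotic enumeration of minimally $d$-rigid graphs}, arXiv:2611.39673 (2026).
\bibitem{GT} F.~Guerra and F.~L.~Toninelli, \emph{The thermodynamic limit in mean field spin glass models}, Comm. Math. Phys. 230 (2002).
\bibitem{KMT} S.~P.~Kasiviswanathan, C.~Moore and L.~Theran, \emph{The rigidity transition in random graphs}, Proc. SODA (2011).
\bibitem{LNPR} A.~Lew, E.~Nevo, Y.~Peled and O.~E.~Raz, \emph{Sharp threshold for rigidity of random graphs}, Bull. Lond. Math. Soc. 55 (2023).
\bibitem{LP} T.~{\L}uczak and B.~Pittel, \emph{Components of random forests}, Combin. Probab. Comput. 1 (1992).
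\bibitem{Peled} Y.~Peled, \emph{On the $d$-rigidity phase transition in random graphs}, arXiv:2605.25711 (2026).
\bibitem{RB} O.~Rivoire and J.~Barr\'e, \emph{Exactly solvable models of adaptive networks}, Phys. Rev. Lett. 97 (2006), 148701.
\bibitem{SBB} D.~Selvanathan, W.~J.~Bresser and P.~Boolchand, \emph{Stiffness transitions in $\mathrm{Si}_x\mathrm{Se}_{1-x}$ glasses from Raman scattering and temperature-modulated differential scanning calorimetry}, Phys. Rev. B 61 (2000), 15061.
\bibitem{TJCP} M.~F.~Thorpe, D.~J.~Jacobs, M.~V.~Chubynsky and J.~C.~Phillips, \emph{Self-organization in network glasses}, J. Non-Cryst. Solids 266--269 (2000).
\bibitem{Whiteley} W.~Whiteley, \emph{Some matroids from discrete applied geometry}, in Matroid Theory, Contemp. Math. 197 (1996).
\end{thebibliography}

\end{document}
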